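\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\bf P}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\V}{{\bf V}}
\newcommand{\MA}{{\bf MA}_{\aleph_1}}
\newcommand{\A}{{\cal A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rest}{{\restriction}}
\newcommand{\osc}{{\rm osc}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\addM}{{\rm add}({\cal M})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{A Borel Example for the Knaster Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper is about the gap between the countable chain condition and the
Knaster condition for definable forcing notions. A forcing notion is
\emph{Souslin} when its conditions form an analytic set of reals and both its
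order and its incompatibility relation are analytic. If all three are Borel, we
call it \emph{Borel}. The \emph{Knaster condition} asks that every uncountable
set of conditions have an uncountable subset of pairwise compatible elements.

Judah and Shelah [JS] showed that the ccc of a Souslin forcing notion survives
in generic extensions. So the usual ways of separating the two chain
conditions, a Souslin tree or a failure of productivity, cannot give a Souslin
example. Nevertheless, Judah, Ros\l anowski and Shelah [JRS, Theorem 2.7] forced
a model with a ccc Souslin forcing notion which fails the Knaster condition.
Todorcevic [To] found a Borel ccc order which fails it whenever
$\mathfrak b=\aleph_1$. To our knowledge, no weaker hypothesis on the cardinals
of Cicho\'n's diagram was known to give such an example. We prove the following.
\begin{quote}
{\em There is a Borel forcing notion $\p$, defined without parameters and ccc in
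ZFC, which fails the Knaster condition
\begin{enumerate}
\item[(i)] whenever $\addM=\aleph_1$,
\item[(ii)] after adding one random real to any model,
\item[(iii)] after adding one Cohen real to any model.
\end{enumerate}}
\end{quote}
Since $\addM=\min\{\mathfrak b,{\rm cov}({\cal M})\}$, clause (i) strictly
weakens Todorcevic's hypothesis. It applies, for instance, in Laver's model.
Clauses (ii) and (iii) assume nothing about the ground model, so they apply also
when $\addM$ is large. In all three cases $\MA(\p)$ fails. Thus (ii) gives a
positive answer to the closing problem of [JRS], which asks for a ccc Souslin
forcing notion whose Martin axiom is always destroyed by a random real.

In section 2 we prove an oscillation lemma for coherent functions. It is
modelled on Moore's oscillation theorem [Mo2]. Peng and Wu [PW] used Moore's
oscillation to obtain strong colorings for blocks of any fixed finite size, and
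their result suggested Proposition~\ref{avoid}. We cannot quote these theorems,
because they rest on walks on ordinals, and a Borel definition cannot require
well-foundedness. Our lemma uses no walks and holds on every uncountable linear
order of the kind that a Borel definition produces.

The forcing notion $\p$ is defined in section 3. The device of coding the
initial segments of an uncountable structure by reals comes from [JRS].
Section 4 proves (i), and section 5 proves (ii) and (iii). The idea of composing
a ground model coloring with one generic real goes back to Roitman [Ro], whose
orders have a non-ccc product and so are not Souslin.

For the statement that \emph{all} ccc orders satisfy the Knaster condition, and
for its variants, see [TV], [Mo1], [Ba] and [Pe]. Our concern is only with
definable orders. We do not decide whether ${\rm add}({\cal N})=\aleph_1$ is
enough for an example.

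As in [JRS], $p\leq q$ means that $q$ is the stronger condition. For finite sets
$a,b$ of ordinals, $a(i)$ is the $i$-th element of $a$, and $a<b$ means
$\max a<\min b$. A \emph{class} is a set of the form
$\{k\in\omega:k\equiv l \pmod{3^n}\}$. We give $\omega$ the topology generated
by the classes, and the words ``dense'' and ``nowhere dense'' for subsets of
$\omega$ refer to this topology. Thus $\omega$ is a dense subspace of the
compact group $\Z_3$ of $3$-adic integers, which is a Cantor space. Standard
facts on Martin's axiom and on cardinal invariants are in [Ku] and [BJ].

\section{On oscillations}
\label{oscillations}

The aim of this section is to shift finitely many oscillation numbers at once,
by any prescribed amount modulo an odd integer.

For a finite word $w$ in the letters $+$ and $-$, let $\ch(w)$ be the number of
places where two consecutive letters differ. Let $\bar w$ be the word obtained
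by reversing every sign. Suppose that $I$ is linearly ordered, and that $u,v$
are $\omega$-valued functions which are defined on $I$ and differ at only
finitely many points of $I$. List these points in increasing order, and write
$+$ at those where $u$ is larger and $-$ at those where $v$ is larger. Call the
resulting word $\sigma_I(u,v)$, and put
\[\osc_I(u,v)=\ch(\sigma_I(u,v)).\]

Throughout the section, $L$ is a linear order which is the union of a strictly
increasing sequence $\langle I_\xi:\xi<\omega_1\rangle$ of countable initial
segments. We do not assume that $L$ is well-founded. We are also given
$\omega$-valued functions $u_\xi,v_\xi$ $(\xi<\omega_1)$ such that
\begin{description}
\item[$(\alpha)$] $u_\xi$ is one-to-one and has domain $I_\xi$,
\item[$(\beta)$] if $\xi<\eta$, then $v_\eta$ is defined on $I_\xi$, and both
$u_\eta$ and $v_\eta$ agree with $u_\xi$ at all but finitely many points of
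$I_\xi$.
\end{description}
For $\xi<\eta$ we put $o(\xi,\eta)=\osc_{I_\xi}(u_\xi,v_\eta)$.

Let $n\geq 1$ and let $\A$ be an uncountable family of pairwise disjoint
$n$-element subsets of $\omega_1$. For $c\in\A$, let $c^0,\ldots,c^{2n-1}$ list
the functions
\[u_{c(0)},\ldots,u_{c(n-1)},v_{c(0)},\ldots,v_{c(n-1)}.\]
They are all defined on $I_\xi$ when $\xi<\min c$.

Take a countable $M\prec H(\theta)$, with $\theta$ large, which contains all
these data. Put $\delta=M\cap\omega_1$ and $J=\bigcup_{\xi<\delta}I_\xi$. Call
$c\in\A$ \emph{high} if $\min c>\delta$. All but countably many members of $\A$
are high. If $c$ is high, then each $c^j$ agrees with $u_\delta$ at all but
finitely many points of $J$. Also $c^j\rest I_\gamma\in M$ for $\gamma<\delta$,
since this function is a finite modification of $u_\gamma$ and
$I_\gamma\subseteq M$.

\begin{lemma}
\label{split}
Suppose that $\gamma<\delta$, that $c_0,\ldots,c_{r-1}$ are high, and that all
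the functions $c_k^j$ have the same restriction $h$ to $J\setminus I_\gamma$.
Then there are high $d_0,\ldots,d_{r-1}$ and a function $h'\neq h$ such that for
all $k<r$ and $j<2n$
\[d_k^j\rest I_\gamma=c_k^j\rest I_\gamma\quad\mbox{and}\quad
d_k^j\rest(J\setminus I_\gamma)=h'.\]
\end{lemma}

\begin{proof}
For $\gamma<\xi<\omega_1$, let $T_\xi$ be the set of all functions $g$ on
$I_\xi\setminus I_\gamma$ for which there are $d_0,\ldots,d_{r-1}\in\A$
satisfying, for all $k$ and $j$,
\[\min d_k>\xi,\qquad d_k^j\rest I_\gamma=c_k^j\rest I_\gamma,\qquad
d_k^j\rest(I_\xi\setminus I_\gamma)=g.\]
The sequence of the sets $T_\xi$ belongs to $M$. Members of $T_\xi$ are
one-to-one by $(\alpha)$. If $\xi<\eta$, then members of $T_\eta$ restrict to
members of $T_\xi$. The $c_k$ witness that $T_\xi\neq\emptyset$ for
$\xi<\delta$, so by elementarity every $T_\xi$ is nonempty.

If some member of $T_\delta$ does not extend $h$, then its witnesses are as
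required. Suppose that all members of $T_\delta$ extend $h$. Then every $\xi$
with $\gamma<\xi<\delta$ has the following property, as $\eta=\delta$ shows:
\begin{quote}
there is $\eta>\xi$ such that all members of $T_\eta$ have the same restriction
to $I_\xi\setminus I_\gamma$.
\end{quote}
By elementarity, every countable $\xi>\gamma$ has this property. Let $g_\xi$ be
the common restriction. Any two functions $g_\xi,g_{\xi'}$ are extended by each
member of $T_\eta$, for $\eta$ large enough. Hence $\bigcup_\xi g_\xi$ is a
one-to-one map of the uncountable set $L\setminus I_\gamma$ into $\omega$, a
contradiction.
\end{proof}

\begin{lemma}
\label{cube}
For every $r<\omega$ there are ordinals $\gamma_0<\ldots<\gamma_r<\delta$, high
sets $c_s$ $(s\in 2^r)$, and functions $h_k^0\neq h_k^1$ on
$\Lambda_k=I_{\gamma_{k+1}}\setminus I_{\gamma_k}$ $(k<r)$, such that for all
$j<2n$:
\begin{enumerate}
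\item[(1)] $c_s^j\rest I_{\gamma_0}$ does not depend on $s$,
\item[(2)] $c_s^j\rest\Lambda_k=h_k^{s(k)}$ for $k<r$,
\item[(3)] $c_s^j\rest(J\setminus I_{\gamma_r})$ depends neither on $s$ nor on
$j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r=0$ take any high $c$. Choose $\gamma_0<\delta$ so that $I_{\gamma_0}$
contains the finitely many points of $J$ where two of the $c^j$ differ.

Given the objects for $r$, let $h$ be the common function in (3). Apply
Lemma~\ref{split} to $\gamma_r$ and the $c_s$, obtaining $d_s$ $(s\in2^r)$ and
$h'$. The functions $h,h'$ differ on a finite nonempty set. Choose
$\gamma_{r+1}$ between $\gamma_r$ and $\delta$ so that $I_{\gamma_{r+1}}$
includes this set. Put $c_{s^\frown0}=c_s$, $c_{s^\frown1}=d_s$,
$h_r^0=h\rest\Lambda_r$ and $h_r^1=h'\rest\Lambda_r$.
\end{proof}

\begin{lemma}
\label{shift}
For every odd $K\geq1$ there are $a,b_0,\ldots,b_{K-1}\in\A$ such that for all
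$l<K$ and $i,j<n$ we have $a<b_l$ and
\[o(a(i),b_l(j))\equiv o(a(i),b_0(j))+l\pmod K.\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{cube} with $r=2K(3K+1)$. The words
$W_k=\sigma_{\Lambda_k}(h_k^0,h_k^1)$ are finite and nonempty. Interchanging
$h_k^0$ with $h_k^1$ where necessary, and renaming the $c_s$ accordingly, we may
assume that every $W_k$ begins with $+$. Choose $k_0<\ldots<k_{3K}$ so that the
numbers $\ch(W_{k_m})$ are congruent modulo $2K$. They have the same parity, so
all the words $W_{k_m}$ end with the same sign $\varepsilon$.

Let $s\in2^r$ be the characteristic function of $\{k_{3m+2}:m<K\}$. For $l<K$
put
\[S_l=\{k_{3m}:m\leq K\}\cup\{k_{3m+2}:m<l\}\cup\{k_{3m+1}:l\leq m<K\}.\]
Let $t_l\in2^r$ differ from $s$ exactly on $S_l$, and put $b_l=c_{t_l}$. By
elementarity there is $a\in\A\cap M$ such that $\min a>\gamma_r$ and
$a^j\rest I_{\gamma_r}=c_s^j\rest I_{\gamma_r}$ for all $j<2n$. Since
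$a\subseteq\delta$, we have $a<b_l$.

Fix $i,j<n$. As $I_{\gamma_r}\subseteq I_{a(i)}\subseteq J$, we can write
\[\sigma_{I_{a(i)}}(u_{a(i)},v_{b_l(j)})=w'\,w_l\,w'',\]
where the three factors come from $I_{\gamma_0}$, from
$I_{\gamma_r}\setminus I_{\gamma_0}$ and from
$I_{a(i)}\setminus I_{\gamma_r}$. By (1) and (3), the words $w'$ and $w''$ do
not depend on $l$. By (2), $w_l$ is a concatenation of $2K+1$ blocks, one for
each $k\in S_l$. The block is $W_k$ if $s(k)=0$ and $\bar W_k$ if $s(k)=1$.
Exactly $l$ blocks are barred, and each of them stands between two unbarred
blocks.

In particular, $w_l$ begins with $+$ and ends with $\varepsilon$. So the sign
changes at its two ends do not depend on $l$. Modulo $K$, neither does the total
number of changes inside its blocks, since $\ch(\bar W_k)=\ch(W_k)$.

There remain the $2K$ junctions between consecutive blocks, of which $2l$ touch
a barred block. If $\varepsilon$ is $+$, the sign changes exactly at these $2l$
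junctions. If $\varepsilon$ is $-$, it changes exactly at the other $2K-2l$.
Reading $\varepsilon$ as $\pm1$, we get
\[o(a(i),b_l(j))\equiv o(a(i),b_0(j))+2\varepsilon l\pmod K.\]
As $2\varepsilon$ is invertible modulo $K$, it remains only to renumber the
$b_l$.
\end{proof}

The modulus in Lemma~\ref{shift} has to be chosen before the numbers
$o(a(i),b_0(j))$ are known. The next lemma provides the necessary uniformity.

\begin{lemma}
\label{translates}
Let $N\subseteq\omega$ be nowhere dense and let $m\geq1$. There are a power $K$
of $3$ and a set $E$ of residues modulo $K$ such that
\begin{enumerate}
\item[(1)] no element of $N$ has its residue in $E$,
\item[(2)] for any integers $o_0,\ldots,o_{m-1}$ there is $l<K$ such that the
residues of all the numbers $o_i+l$ are in $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $0=n_0<\ldots<n_m$ so that every class modulo $3^{n_i}$ includes a class
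modulo $3^{n_{i+1}}$ disjoint from $N$. Let $K=3^{n_m}$, and let $E$ consist of
the residues modulo $K$ whose class is disjoint from $N$.

Given $o_0,\ldots,o_{m-1}$, put $l_0=0$. For $i<m$ choose
$l_{i+1}\equiv l_i\pmod{3^{n_i}}$ so that the class of $o_i+l_{i+1}$ modulo
$3^{n_{i+1}}$ is disjoint from $N$. The residue of $l_m$ modulo $K$ is as
required.
\end{proof}

\begin{proposition}
\label{avoid}
Let $N_\eta\subseteq\omega$ be nowhere dense for $\eta<\omega_1$. Then there are
$a<b$ in $\A$ such that $o(\xi,\eta)\notin N_\eta$ for all $\xi\in a$ and
$\eta\in b$.
\end{proposition}

\begin{proof}
For each $b\in\A$ apply Lemma~\ref{translates} to $\bigcup_{\eta\in b}N_\eta$
and $m=n^2$. One pair $(K,E)$ works for uncountably many $b$. Apply
Lemma~\ref{shift} to this subfamily and to $K$. Choose $l<K$ so that all $n^2$
numbers $o(a(i),b_0(j))+l$ have their residues in $E$. Then $a$ and $b_l$ are as
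required.
\end{proof}

\section{A Borel example}

We now define $\p$ and show that it is ccc.

Let $\Gamma$ be the set of all quadruples $x=(I_x,<_x,e_x,N_x)$ such that
\begin{enumerate}
\item $I_x$ is a nonempty countable subset of $2^\omega$, linearly ordered by
$<_x$,
\item $e_x:I_x\longrightarrow\omega$ is one-to-one,
\item $N_x\subseteq\omega$ is nowhere dense.
\end{enumerate}
We identify $x$ with the real which codes the partial sequence $e_x^{-1}$, the
order induced on the range of $e_x$, and the set $N_x$. Then $\Gamma$ is a Borel
set. The triple $(I_x,<_x,e_x)$ is the \emph{core} of $x$.

Write $x\prec y$ if $(I_x,<_x)$ is the set of $<_y$-predecessors of some point
of $I_y$, with the induced order, and $e_x$ agrees with $e_y$ at all but
finitely many points of $I_x$. Write $x\approx y$ if $(I_x,<_x)=(I_y,<_y)$ and
$e_x,e_y$ differ at only finitely many points. The following facts are immediate
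from the definitions.
\begin{description}
\item[(a)] The relation $\prec$ is transitive and irreflexive.
\item[(b)] For each $y$, the elements $x$ with $x\prec y$ or $x\approx y$ have
only countably many cores.
\item[(c)] If $x\prec y$ and $x'\prec y$, then $x\prec x'$, $x'\prec x$ or
$x\approx x'$.
\end{description}
We say that $y$ \emph{rejects} $x$ if
\[x\prec y\quad\mbox{and}\quad\osc_{I_x}(e_x,e_y)\in N_y.\]
This is a Borel relation, and it depends only on $y$ and the core of $x$.

The conditions of $\p$ are the finite sets $p\subseteq\Gamma$ in which no
element rejects another. The order is inclusion. Two conditions are compatible
exactly when their union is a condition, so $\p$ is a Borel forcing notion.

\begin{lemma}
\label{onepair}
Assume $\MA$. Let $x_\xi,y_\xi\in\Gamma$ for $\xi<\omega_1$, and suppose that
the $x_\xi$ have pairwise distinct cores. Then there is an uncountable
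$A\subseteq\omega_1$ such that $y_\eta$ does not reject $x_\xi$ for any distinct
$\xi,\eta\in A$.
\end{lemma}

\begin{proof}
We may pass to uncountable subsequences freely. By (b) we may assume that
\begin{description}
\item[$(*)$] if $\eta<\xi$, then none of $x_\xi\prec y_\eta$,
$x_\xi\prec x_\eta$, $x_\xi\approx x_\eta$ holds.
\end{description}
Let $\Q$ consist of the finite sets $F\subseteq\omega_1$ such that $y_\eta$ does
not reject $x_\xi$ whenever $\xi<\eta$ are in $F$. Order $\Q$ by inclusion. If
$\Q$ is ccc, then $\MA$ gives uncountably many pairwise compatible singletons,
and by $(*)$ we are done. By the $\Delta$-system lemma, $\Q$ is ccc provided
that
\begin{description}
\item[$(**)$] every uncountable family of pairwise disjoint finite subsets of
$\omega_1$, all of the same size, contains $a<b$ such that no $y_\eta$
$(\eta\in b)$ rejects any $x_\xi$ $(\xi\in a)$.
\end{description}

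{\sc Case 1}: no uncountable subsequence of $\langle x_\xi:\xi<\omega_1\rangle$
is $\prec$-increasing.

We use the ultrafilter argument of [BMR]. Suppose that $(**)$ fails. From a
counterexample choose sets $a_\nu$ $(\nu<\omega_1)$ with $a_\nu<a_\mu$ for
$\nu<\mu$. Let $\cal U$ be a uniform ultrafilter on $\omega_1$. For every $\nu$
there are $i,j$ such that
\[\{\mu>\nu:x_{a_\nu(i)}\prec y_{a_\mu(j)}\}\in{\cal U}.\]
The same pair $i,j$ works for uncountably many $\nu$. If $\nu<\nu'$ are two of
them, then $x_{a_\nu(i)}$ and $x_{a_{\nu'}(i)}$ have a common
$\prec$-successor. By (c) and $(*)$ we get
$x_{a_\nu(i)}\prec x_{a_{\nu'}(i)}$. This contradicts the case assumption.

{\sc Case 2}: otherwise.

We may assume that $x_\xi\prec x_\eta$ for $\xi<\eta$. Suppose first that for
some $\xi_0$ the set
\[A=\{\eta\geq\xi_0:x_{\xi_0}\not\prec y_\eta\}\]
is uncountable. By transitivity, $x_\xi\not\prec y_\eta$ for all
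$\xi,\eta\in A$, so $A$ is as required.

If there is no such $\xi_0$, then each $x_\xi$ precedes all but countably many
$y_\eta$. Passing to a subsequence, we may assume that $x_\xi\prec y_\eta$
whenever $\xi<\eta$. We are now in the setting of section~\ref{oscillations},
with $I_\xi=I_{x_\xi}$, $u_\xi=e_{x_\xi}$ and $v_\xi=e_{y_\xi}$, where
$L=\bigcup_\xi I_\xi$ carries the union of the orders $<_{x_\xi}$.
Proposition~\ref{avoid}, applied to the sets $N_{y_\eta}$, gives $(**)$.
\end{proof}

\begin{theorem}
\label{ccc}
$\p$ is a Borel ccc forcing notion.
\end{theorem}

\begin{proof}
Suppose that $\{p_\xi:\xi<\omega_1\}$ is an antichain. Being a condition and
being incompatible are absolute. So it remains an uncountable antichain in a ccc
extension satisfying $\MA$, and we work in such an extension.

We may assume that $p_\xi=\{x_\xi^0,\ldots,x_\xi^{n-1}\}$ with $n$ fixed. We may
also assume that for each $i<n$ the cores of the $x_\xi^i$ $(\xi<\omega_1)$ are
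either all equal or pairwise distinct.

Consider a pair $i,j<n$. If the cores of the $x_\xi^i$ are all equal, then
$x_\eta^j$ rejects no $x_\xi^i$, because it does not reject $x_\eta^i$. If they
are distinct, Lemma~\ref{onepair} lets us shrink the index set to an uncountable
set on which $x_\eta^j$ does not reject $x_\xi^i$ for $\xi\neq\eta$. After all
$n^2$ pairs have been treated, the union of any two remaining conditions is a
condition. This is a contradiction.
\end{proof}

\section{On the additivity of category}

Here we isolate a property of sequences of nowhere dense sets which makes $\p$
fail the Knaster condition, and we derive it from $\addM=\aleph_1$.

Fix one-to-one functions $e_\alpha:\alpha+1\longrightarrow\omega$
$(\alpha<\omega_1)$ such that for $\alpha<\beta$ the functions $e_\alpha$ and
$e_\beta$ differ at only finitely many points of $\alpha+1$. Such a sequence
exists in ZFC, by the usual construction of an Aronszajn tree (see [Ku]). From
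now on
\[o(\alpha,\beta)=\osc_{\alpha+1}(e_\alpha,e_\beta)\qquad
(\alpha<\beta<\omega_1).\]
This is the setting of section~\ref{oscillations} with $I_\alpha=\alpha+1$ and
$u_\alpha=v_\alpha=e_\alpha$.

A sequence $\langle N_\beta:\beta<\omega_1\rangle$ of nowhere dense subsets of
$\omega$ is a \emph{trap} if every uncountable $Y\subseteq\omega_1$ contains
$\alpha<\beta$ with $o(\alpha,\beta)\in N_\beta$.

\begin{lemma}
\label{trap}
If there is a trap, then $\p$ fails the Knaster condition above each of its
conditions. Moreover $\MA(\p)$ fails: there are $\aleph_1$ dense subsets of $\p$
such that no filter meets them all.
\end{lemma}

\begin{proof}
Let $\langle N_\beta:\beta<\omega_1\rangle$ be a trap and let $p\in\p$. Choose
distinct reals $z_\xi$ $(\xi<\omega_1)$ outside $\bigcup_{x\in p}I_x$. Let
$x_\alpha\in\Gamma$ be the copy of $(\alpha+1,<,e_\alpha,N_\alpha)$ under the
map $\xi\mapsto z_\xi$. No $x_\alpha$ is $\prec$-comparable with an element of
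$p$, so $p_\alpha=p\cup\{x_\alpha\}$ is a condition. For $\alpha<\beta$ we have
$x_\alpha\prec x_\beta$, and $p_\alpha,p_\beta$ are incompatible exactly when
$o(\alpha,\beta)\in N_\beta$. Hence no uncountable set of the $p_\alpha$ is
pairwise compatible.

There is $q\geq p$ all of whose extensions are compatible with uncountably many
$p_\alpha$. Indeed, otherwise some maximal antichain above $p$ consists of
conditions compatible with only countably many $p_\alpha$. This is impossible,
since the antichain is countable. For $\xi<\omega_1$, the set $D^q_\xi$ of
conditions which are incompatible with $q$ or extend some $p_\alpha$ with
$\alpha\geq\xi$ is therefore dense. A filter containing $q$ and meeting every
$D^q_\xi$ would contain uncountably many $p_\alpha$, so there is no such filter.

As $p$ was arbitrary, there is a maximal antichain $B$ of conditions $q$ obtained
in this way, and $B$ is countable. No filter meets all the sets $D^q_\xi$
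$(q\in B,\ \xi<\omega_1)$ together with the dense set of conditions extending a
member of $B$.
\end{proof}

\begin{lemma}
\label{dense}
Let $Y\subseteq\omega_1$ be uncountable.
\begin{enumerate}
\item[(1)] For every class $C$ there are $\alpha<\beta$ in $Y$ with
$o(\alpha,\beta)\in C$.
\item[(2)] There is a dense set $O\subseteq\omega$ such that
$O\subseteq\{o(\alpha,\beta):\alpha\in Y\cap\beta\}$ for uncountably many
$\beta\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma~\ref{shift} to the singletons from $Y$, with $K$ the modulus of
$C$.

(2) We claim that for every class $C$ there is $\delta_C<\omega_1$ such that
\[(\forall\beta\in Y\setminus\delta_C)(\exists\alpha\in Y\cap\delta_C)
(o(\alpha,\beta)\in C).\]
Otherwise we could choose $\beta_\nu\in Y$ by recursion on $\nu<\omega_1$, as
follows. Put $\delta_\nu=\sup\{\beta_\mu+1:\mu<\nu\}$, and take
$\beta_\nu\geq\delta_\nu$ with $o(\alpha,\beta_\nu)\notin C$ for all
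$\alpha\in Y\cap\delta_\nu$. The set $\{\beta_\nu:\nu<\omega_1\}$ would
contradict (1).

Let $\delta$ be the supremum of the countably many $\delta_C$. For
$\beta\in Y\setminus\delta$ the set
$O_\beta=\{o(\alpha,\beta):\alpha\in Y\cap\delta\}$ is dense. It depends only on
$e_\beta\rest\delta$, which is a finite modification of $e_\delta\rest\delta$.
So $O_\beta$ is the same set for uncountably many $\beta$.
\end{proof}

The next lemma is a form of the known connection between meager sets of reals
and nowhere dense sets of rationals; see [Fr], [Ke] and [BHH]. We include a
proof.

\begin{lemma}
\label{Tukey}
One can assign to each meager $A\subseteq\Z_3$ a nowhere dense
$N(A)\subseteq\omega$, and to each dense $O\subseteq\omega$ a meager
$A(O)\subseteq\Z_3$, so that $O\cap N(A)=\emptyset$ implies $A\subseteq A(O)$.
\end{lemma}

\begin{proof}
For $k\in\omega$ let $V_k=k+3^k\Z_3$. For a closed nowhere dense
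$F\subseteq\Z_3$ put
\[F^*=\{k\in\omega:V_k\cap F\neq\emptyset\}.\]
If a coset $D$ of $3^n\Z_3$ is disjoint from $F$, then $V_k\subseteq D$ for all
$k\in D\cap\omega$ with $k\geq n$, so $F^*\cap D$ is finite. It follows that
$F^*$ is nowhere dense.

The maps $\pi_n(k)=3^n(3k+1)$ are homeomorphisms of $\omega$ onto pairwise
disjoint classes. Given a meager set $A$, cover it by closed nowhere dense sets
$F_n$ $(n<\omega)$ and put
\[N(A)=\bigcup_{n<\omega}\pi_n[F_n^*].\]
This set is covered by pairwise disjoint open sets and is nowhere dense in each
of them. So it is nowhere dense.

If $O$ is dense, then every set $U_n=\bigcup\{V_k:\pi_n(k)\in O\}$ is open and
dense in $\Z_3$. Put $A(O)=\Z_3\setminus\bigcap_nU_n$. If
$O\cap N(A)=\emptyset$, then $F_n\cap U_n=\emptyset$ for every $n$, and hence
$A\subseteq A(O)$.
\end{proof}

These lemmas yield clause (i).

\begin{theorem}
\label{main}
If $\addM=\aleph_1$, then there is a trap. Consequently the Borel ccc forcing
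notion $\p$ does not satisfy the Knaster condition.
\end{theorem}

\begin{proof}
Take an increasing sequence $\langle A_\beta:\beta<\omega_1\rangle$ of meager
subsets of $\Z_3$ whose union is not meager, and put $N_\beta=N(A_\beta)$.
Suppose that $Y$ is uncountable and that $o(\alpha,\beta)\notin N_\beta$ for all
$\alpha<\beta$ in $Y$. The dense set $O$ given by Lemma~\ref{dense}(2) is then
disjoint from uncountably many $N_\beta$. By Lemma~\ref{Tukey}, the meager set
$A(O)$ includes uncountably many $A_\beta$, and hence all of them. This
contradiction shows that the $N_\beta$ form a trap. Now apply Lemma~\ref{trap}.
\end{proof}

\begin{corollary}
If every Borel ccc forcing notion satisfies the Knaster condition, then every
cardinal in Cicho\'n's diagram, except possibly ${\rm add}({\cal N})$ and
${\rm cov}({\cal N})$, is at least $\aleph_2$. \qed
\end{corollary}

\section{On adding one real}

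A single generic real gives a trap which is even a constant sequence. In this
section the sequence $\langle e_\alpha:\alpha<\omega_1\rangle$ is taken in the
ground model $\V$, about which nothing is assumed.

\begin{lemma}
\label{random}
If $r$ is random over $\V$, then there is a trap in $\V[r]$.
\end{lemma}

\begin{proof}
We regard $r$ as an element of $\Z_3$, random for the Haar measure $\mu$. In
$\V$ fix a closed nowhere dense $F\subseteq\Z_3$ with $\mu(F)>1/2$. In $\V[r]$
put
\[N=\{k\in\omega:r+k\in F\}.\]
This is the trace on $\omega$ of the closed nowhere dense set $F-r$, so it is
nowhere dense. We show that the sequence with constant value $N$ is a trap.

Work in $\V$, and let a condition $B$ force that $\dot Y$ is an uncountable
subset of $\omega_1$. For uncountably many $\alpha$ there is a Borel set
$B_\alpha\subseteq B$ of positive measure forcing $\alpha\in\dot Y$. By the
density theorem, there are $n$, a coset $D$ of $3^n\Z_3$ and an uncountable set
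$Y_0$ of such $\alpha$ with
\[\mu(B_\alpha\cap D)>\tfrac34\mu(D)\qquad(\alpha\in Y_0).\]
Since $\mu(F)>1/2$, some coset $D'$ of $3^n\Z_3$ satisfies
$\mu(F\cap D')>\frac12\mu(D')$. By Lemma~\ref{dense}(1) there are
$\alpha<\beta$ in $Y_0$ such that $k=o(\alpha,\beta)$ satisfies $D+k=D'$.

Each of the sets $B_\alpha\cap B_\beta$ and $F-k$ occupies more than half of the
measure of $D$. So their intersection is a condition stronger than $B$. It
forces that $\alpha,\beta\in\dot Y$ and that $o(\alpha,\beta)\in\dot N$.
\end{proof}

\begin{lemma}
\label{Cohen}
If $c$ is Cohen over $\V$, then there is a trap in $\V[c]$.
\end{lemma}

\begin{proof}
Consider the pairs $(s,U)$, where $s\subseteq\omega$ is finite, $U\neq\omega$ is
a finite union of classes, and $s\cap U=\emptyset$. Order them by inclusion in
both coordinates. This order is countable and atomless, so it is equivalent to
Cohen forcing. Let $N$ be the union of the first coordinates of the generic
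filter.

Given $(s,U)$ and a class $C$, pick $k\notin U$ and a class $C'\subseteq C$
disjoint from $s\cup\{k\}$. Then $(s,U\cup C')$ is a condition forcing
$\dot N\cap C'=\emptyset$. Hence $N$ is nowhere dense.

Suppose that a condition forces $\dot Y\subseteq\omega_1$ to be uncountable.
Since the order is countable, there are a stronger condition $(s,U)$ and an
uncountable $Y_0\in\V$ such that $(s,U)$ forces $Y_0\subseteq\dot Y$. The
complement of $U$ includes a class. So by Lemma~\ref{dense}(1) there are
$\alpha<\beta$ in $Y_0$ with $o(\alpha,\beta)\notin U$. The condition
$(s\cup\{o(\alpha,\beta)\},U)$ forces $o(\alpha,\beta)\in\dot N$. Thus the
sequence with constant value $N$ is a trap.
\end{proof}

Theorem~\ref{ccc} holds in every model of ZFC. Combining it with
Lemmas~\ref{trap}, \ref{random} and~\ref{Cohen}, we obtain clauses (ii) and
(iii), and with them the answer to the problem of [JRS].

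\begin{theorem}
Let $r$ be a random real or a Cohen real over $\V$. In $\V[r]$ the Borel forcing
notion $\p$ is ccc, it does not satisfy the Knaster condition, and $\MA(\p)$
fails. \qed
\end{theorem}

\noindent{\sc Remark:} A trap remains a trap after any forcing with the Knaster
condition. Indeed, given a name $\dot Y$ for an uncountable set, choose for
uncountably many $\beta$ a condition $q_\beta$ forcing $\beta\in\dot Y$. Pass to
an uncountable set of pairwise compatible $q_\beta$, and apply the trap to its
set of indices. So we may add a Cohen real and then force $\MA$ for Knaster
orders by a finite support iteration of such orders. In the resulting model
$\addM>\aleph_1$ and $\p$ still fails the Knaster condition. Thus the converse
of Theorem~\ref{main} is not provable.
\medskip

Two cardinals of Cicho\'n's diagram are not reached by our argument.

\begin{problem}
Does ${\rm add}({\cal N})=\aleph_1$, or at least ${\rm cov}({\cal N})=\aleph_1$,
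imply that some ccc Souslin forcing notion fails the Knaster condition?
\end{problem}

\bigskip

\noindent{\sc References}
\medskip

[Ba] J.~Bagaria, {\em The relative strengths of fragments of Martin's axiom},
Annals of Pure and Applied Logic 175 (2024), 103330.

[BHH] B.~Balcar, F.~Hern\'andez-Hern\'andez, M.~Hru\v s\'ak, {\em Combinatorics
of dense subsets of the rationals}, Fundamenta Mathematicae 183 (2004).

[BJ] T.~Bartoszy\'nski, H.~Judah, {\em Set Theory: On the Structure of the Real
Line}, A K Peters, 1995.

[BMR] J.~Baumgartner, J.~Malitz, W.~Reinhardt, {\em Embedding trees in the
rationals}, Proceedings of the National Academy of Sciences USA 67 (1970).

[Fr] D.~H.~Fremlin, {\em The partially ordered sets of measure theory and
Tukey's ordering}, Note di Matematica 11 (1991).

[JRS] H.~Judah, A.~Ros\l anowski, S.~Shelah, {\em Examples for Souslin forcing},
Fundamenta Mathematicae 144 (1994); arXiv:math/9310224.

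[JS] H.~Judah, S.~Shelah, {\em Souslin forcing}, Journal of Symbolic Logic 53
(1988).

[Ke] K.~Keremedis, {\em On the covering and the additivity number of the real
line}, Proceedings of the American Mathematical Society 123 (1995).

[Ku] K.~Kunen, {\em Set Theory: An Introduction to Independence Proofs},
North-Holland, 1980.

[Mo1] J.~T.~Moore, {\em Continuous colorings associated with certain
characteristics of the continuum}, Discrete Mathematics 214 (2000).

[Mo2] J.~T.~Moore, {\em A solution to the L space problem}, Journal of the
American Mathematical Society 19 (2006), 717--736.

[Pe] Y.~Peng, {\em Fragments of Martin's axiom}, arXiv:2510.21496.

[PW] Y.~Peng, L.~Wu, {\em A Lindel\"of group with non-Lindel\"of square},
Advances in Mathematics 325 (2018), 215--242.

[Ro] J.~Roitman, {\em Adding a random or a Cohen real: topological consequences
and the effect on Martin's axiom}, Fundamenta Mathematicae 103 (1979).

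[To] S.~Todorcevic, {\em Two examples of Borel partially ordered sets with the
countable chain condition}, Proceedings of the American Mathematical Society 112
(1991), 1125--1128.

[TV] S.~Todorcevic, B.~Veli\v ckovi\'c, {\em Martin's axiom and partitions},
Compositio Mathematica 63 (1987).

\end{document}
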